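\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\dbmod}[1]{\op{D}^{\op{b}}(\op{mod}#1)}
\newcommand{\dsing}[1]{\op{D}_{\op{sg}}(#1)}
\newcommand{\dgrsing}[1]{\op{D}^{\op{gr}}_{\op{sg}}(#1)}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Orlov spectra of hypersurfaces]{Orlov spectra of hypersurfaces:\\ a short proof of boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. Ballard, D. Favero, and L. Katzarkov bounded the generation time of every nonzero object in the category of singularities of an isolated hypersurface singularity. We give a short proof of their bound. The main point is that, by Yoneda's lemma, the tensor product of a matrix factorization with the Koszul resolution of the residue field is determined by a graded vector space. The argument needs no ground field, removes a factor of two from the bound for quasi-homogeneous singularities, and carries over to the graded case.
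\end{abstract}

\maketitle

\section{Introduction}

The generation time of an object of a triangulated category counts the cones needed to reach every other object from it. The formalism is due to A. Bondal and M. van den Bergh, \cite{BV}. R. Rouquier studied the least generation time in \cite{Ro}, and D. Orlov proposed in \cite{O3} to study the set of all finite generation times, now called the Orlov spectrum. To bound this set from above, one has to control all generators at once. The main theorem of M. Ballard, D. Favero, and L. Katzarkov in \cite{BFK} does this for isolated hypersurface singularities.

To state it, let $(R,\m,k)$ be a regular local ring of dimension $n$, let $w\in\m^2$ be nonzero, and set $S=R/(w)$. Let $\partial_1,\ldots,\partial_n$ be derivations of $R$ and write $(\partial w)=(\partial_1w,\ldots,\partial_nw)$. The Loewy length, $\op{LL}$, of an Artinian local ring is the least $\ell$ for which the $\ell$-th power of the maximal ideal vanishes.

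\begin{theorem}\label{thm:main}
Suppose that the Tjurina algebra, $S/(\partial w)$, is Artinian. Then every nonzero object of $\dsing{S}$ is a strong generator, with generation time at most
\[
 2(\dim S+2)\op{LL}(S/(\partial w))-1.
\]
In particular, this number bounds the Orlov spectrum of $\dsing{S}$.
\end{theorem}

\noindent In \cite{BFK}, the ring $R$ is an algebra over an algebraically closed field of characteristic zero, the $\partial_i$ are the partial derivatives, and the Tjurina algebra is Artinian because the singularity is isolated. The condition $w\in\m^2$ only excludes regular $S$, for which the category is zero.

The original proof goes through the residue field, in two steps:

\begin{theorem}[{\cite[Section 4]{BFK}}]\label{thm:steps}
For an isolated hypersurface singularity as above:
\begin{enumerate}
\item[i)] the generation time of $k$ in $\dsing{S}$ is at most $2\op{LL}(S/(\partial w))-1$;
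\item[ii)] $k$ is built from any nonzero object, $M$, with at most $n$ cones.
\end{enumerate}
\end{theorem}

\noindent Part i) is a brief argument with a Koszul complex. It was extended to other rings by H. Dao and R. Takahashi, \cite{DT}, and by J. Liu, \cite{Liu}. Most of the work lies in ii), a quantitative form of a result of Takahashi, \cite{T1}. There, one replaces $M$ by a maximal Cohen--Macaulay module, cuts down by a generic regular sequence, proves that the module remains nonfree, identifies the quotient ring with $k[u]/(u^e)$ by Cohen's structure theorem, and computes cones over that ring.

Takahashi proved versions of ii) for many more rings in \cite{T2}, with larger constants. The shortest earlier proof of ii) that we know is contained in the following recent result of T. Kobayashi and Y. Mifune:

\begin{theorem}[\cite{KM}]
Over a Golod local ring of embedding dimension $n$, the residue field is built from any nonzero object of the category of singularities with at most $n$ cones.
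\end{theorem}

\noindent They establish a criterion for formality in terms of Poincar\'e series, and verify it using Lescot's theorem that high syzygies over a Golod ring are Golod modules. Part ii) follows because hypersurfaces are Golod.

We use neither of these theorems. Our proof has two features.

1) The work in ii) is replaced by linear algebra. Let $K$ be the Koszul resolution of $k$ over $R$. For a matrix factorization, $X$, of $w$, let $h(X)$ be the cohomology of $X/\m X$. Morphisms from $X$ to $K\otimes Y$ are simply the even linear maps from $h(X)$ to $h(Y)$. By Yoneda's lemma, all nonzero objects of the form $K\otimes Y$ therefore agree up to sums, shifts, and summands. Now $M$ builds $K\otimes M$ with $n$ cones, and the argument for i) shows that $K\otimes N$ builds $N$. This is the whole proof. It involves no generic choices, no reduction of dimension, and no Poincar\'e series, and the object $K\otimes M$ never has to be identified.

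2) All Koszul complexes are formed over $R$ rather than $S$. With no extra work, this gives a second bound:

\begin{theorem}\label{thm:milnor}
Suppose that the Milnor algebra, $R/(\partial w)$, is Artinian. Then every nonzero object of $\dsing{S}$ has generation time at most
\[
 (\dim S+2)\op{LL}(R/(\partial w))-1.
\]
\end{theorem}

\noindent If $w\in(\partial w)$, as happens for quasi-homogeneous $w$ in characteristic zero, this is Theorem~\ref{thm:main} without the factor of two. The graded bound of \cite{BFK} improves in the same way, see Theorem~\ref{thm:graded}.

Several ingredients are borrowed. Lemma~\ref{lem:koszul} and the homotopies for $\partial_iw$ are the proof of i) in \cite{BFK}, transported to $R$. The object $K\otimes M$ is also the one used in \cite{BFK} and \cite{KM}, where it is shown to be a sum of shifts of $k$. Thus, our contribution in Lemma~\ref{lem:yoneda} is the proof rather than the statement. The functor $h$ is used by M. Khovanov and L. Rozansky, \cite{KR}, and formula \eqref{eq:rep} is a variant of T. Dyckerhoff's computation of morphisms involving the stabilized residue field, \cite[Section 4]{Dyc}. Reducing to vector spaces by tensoring with a residue field is familiar from A. Neeman's work, \cite{Nee}. Tensor actions were applied to hypersurfaces by G. Stevenson, \cite{Ste}, and Y. Hirano, \cite{Hir}.

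Section~\ref{sec:prelim} fixes notation and states the standard facts we need. Theorems~\ref{thm:main} and~\ref{thm:milnor} are proved in Section~\ref{sec:local}. Section~\ref{sec:graded} is a supplement on homogeneous polynomials.

\section{Preliminaries}\label{sec:prelim}

We keep $R$, $w$, and $S$ as in the introduction. Modules are finitely generated and tensor products are taken over $R$.

Let $G$ be an object of a triangulated category, $\mathcal T$. Write $\gen{G}_0$ for the full subcategory of summands of finite sums of shifts of $G$. For $t\geq1$, let $\gen{G}_t$ consist of the summands of those $B$ which fit in an exact triangle $A\to B\to C\to A[1]$ with $A\in\gen{G}_{t-1}$ and $C\in\gen{G}_0$. As in \cite{BFK}, the subscript counts cones.

\begin{definition}
The \textbf{generation time} of $G$ is the least $t$ with $\gen{G}_t=\mathcal T$. If there is such a $t$, then $G$ is a \textbf{strong generator}. The \textbf{Orlov spectrum} of $\mathcal T$ is the set of generation times of its strong generators.
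\end{definition}

An exact functor, $F$, sends $\gen{G}_t$ into $\gen{F(G)}_t$. By the octahedral axiom, an extension of an object of $\gen{G}_{s-1}$ by an object of $\gen{G}_{t-1}$ lies in $\gen{G}_{s+t-1}$, see \cite[Section 2]{BV}. Induction on $t$ then gives
\begin{equation}\label{eq:mult}
 G'\in\gen{G}_{s-1}\quad\Longrightarrow\quad\gen{G'}_{t-1}\subseteq\gen{G}_{st-1}.
\end{equation}

\begin{definition}
A \textbf{matrix factorization} of $w$ is a $\Z/2$-graded free $R$-module, $X=X^0\oplus X^1$, with an odd endomorphism, $d$, such that $d^2=w$. The $R$-linear maps between two matrix factorizations form a $\Z/2$-graded complex of free modules, $\cHom(X,Y)$, with differential $f\mapsto df-(-1)^{|f|}fd$. The category $\op{MF}(w)$ has matrix factorizations as objects and $[X,Y]:=H^0\cHom(X,Y)$ as morphisms.
\end{definition}

The usual shift and mapping cone make $\op{MF}(w)$ triangulated. The \textbf{category of singularities}, $\dsing{S}$, is the quotient of $\dbmod{S}$ by the perfect complexes. As in \cite{BFK}, we rely on the classical comparison of the two:

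\begin{theorem}[\cite{Eis,Buc,O1}]\label{thm:mf}
There is an $R$-linear equivalence of triangulated categories $\op{MF}(w)\simeq\dsing{S}$.
\end{theorem}

Since $R$ is regular, we may identify $\dbmod{R}$ with the homotopy category of bounded complexes of free modules. If $P$ is such a complex and $X$ is a matrix factorization, then $P\otimes X$ is a matrix factorization with
\[
 d(p\otimes x)=dp\otimes x+(-1)^{|p|}p\otimes dx.
\]
This construction respects homotopies, shifts, and cones in each variable. In particular, we have an exact functor
\[
 -\otimes X:\dbmod{R}\to\op{MF}(w),\qquad R\mapsto X.
\]

For $a_1,\ldots,a_m\in\m$, the Koszul complex $K(a_1,\ldots,a_m)$ is the tensor product of the complexes $K(a_i)=(R\xrightarrow{a_i}R)$, placed in homological degrees one and zero. We need the following textbook fact, which holds for any proper ideal of a Noetherian ring:

\begin{theorem}[{\cite[Theorems 16.4 and 16.8]{Mat}}]\label{thm:depth}
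The ideal $(a_1,\ldots,a_m)$ annihilates the homology of $K(a_1,\ldots,a_m)$. If this ideal contains a regular sequence of length $n$, then the homology is concentrated in degrees $0,\ldots,m-n$.
\end{theorem}

Fix generators $x_1,\ldots,x_n$ of $\m$ and set $K=K(x_1,\ldots,x_n)$. This is a free resolution of $k$ with $n+1$ terms. Hence $K\in\gen{R}_n$, and
\begin{equation}\label{eq:KM}
 K\otimes M\in\gen{M}_n\quad\text{for every }M\in\op{MF}(w).
\end{equation}

\section{Hypersurface singularities: the local case}\label{sec:local}

Let $X$ be a matrix factorization. Since $w\in\m$, the reduction $k\otimes X$ is a $\Z/2$-graded complex. Taking its cohomology defines a functor, $h$, from $\op{MF}(w)$ to finite-dimensional $\Z/2$-graded vector spaces, which commutes with sums and shifts.

\begin{lemma}\label{lem:yoneda}
Let $M,N\in\op{MF}(w)$. If $K\otimes M$ is nonzero in $\op{MF}(w)$, then $K\otimes N\in\gen{K\otimes M}_0$.
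\end{lemma}

\begin{proof}
For any $X$ and $Y$, the augmentation $K\to k$ gives a map of complexes
\begin{equation}\label{eq:qis}
\begin{split}
 \cHom(X,K\otimes Y)&=K\otimes\cHom(X,Y)\\
 &\longrightarrow k\otimes\cHom(X,Y)=\cHom_k(k\otimes X,k\otimes Y).
\end{split}
\end{equation}
It is a quasi-isomorphism. Indeed, the cone of $K\to k$ is bounded and exact, and $\cHom(X,Y)$ is a $2$-periodic complex of free modules. Their tensor product is a double complex with exact rows and finitely many nonzero columns, so its total complex is exact.

Over a field, cohomology commutes with $\cHom$. We obtain an isomorphism, natural in $X$,
\begin{equation}\label{eq:rep}
 [X,K\otimes Y]\cong\op{Hom}_k(h(X),h(Y)),
\end{equation}
where the right side denotes the even linear maps. By Yoneda's lemma, if $h(Y)$ is a summand of $h(Y')$, then $K\otimes Y$ is a retract, and hence a summand, of $K\otimes Y'$.

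As $K\otimes M\neq0$, formula \eqref{eq:rep} shows that $h(M)\neq0$. So $h(M\oplus M[1])$ is nonzero in both parities, and $h(N)$ is a summand of $h((M\oplus M[1])^{\oplus r})$ for large $r$. Therefore $K\otimes N$ is a summand of $K\otimes(M\oplus M[1])^{\oplus r}$.
\end{proof}

Next, we recover $N$ from $K\otimes N$.

\begin{lemma}\label{lem:koszul}
Suppose that $a_1,\ldots,a_m\in\m$ act as zero on $N\in\op{MF}(w)$ and that $\m^\ell\subseteq(a_1,\ldots,a_m)$. Set $t=(m-n+1)\ell$. Then $N\in\gen{K\otimes N}_{t-1}$.
\end{lemma}

\begin{proof}
Let $P=K(a_1,\ldots,a_m)$. The object $K(a_i)\otimes N$ is the cone of the zero morphism $a_i:N\to N$, so it is $N\oplus N[1]$. Applying this $m$ times, we see that $N$ is a summand of $P\otimes N$.

The ideal $(a_1,\ldots,a_m)$ contains the regular sequence $x_1^\ell,\ldots,x_n^\ell$. By Theorem~\ref{thm:depth}, $P$ has at most $m-n+1$ nonzero homology modules, each killed by $\m^\ell$. The $\m$-adic filtration of each one has at most $\ell$ nonzero quotients, all of them sums of copies of $k\cong K$. Since $P$ is an iterated extension of its shifted homology modules, $P\in\gen{K}_{t-1}$ in $\dbmod{R}$. Now apply $-\otimes N$.
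\end{proof}

Together, the two lemmas give the following:

\begin{theorem}\label{thm:general}
Suppose that $a_1,\ldots,a_m\in\m$ act as zero on every object of $\op{MF}(w)$ and that $\m^\ell\subseteq(a_1,\ldots,a_m)$. Then every nonzero $M\in\op{MF}(w)$ has generation time at most $(n+1)(m-n+1)\ell-1$.
\end{theorem}

\begin{proof}
Set $t=(m-n+1)\ell$. Lemma~\ref{lem:koszul}, applied to $M$, shows that $K\otimes M\neq0$. For any $N$, we then have
\[
 N\in\gen{K\otimes N}_{t-1}\subseteq\gen{K\otimes M}_{t-1}\subseteq\gen{M}_{(n+1)t-1}.
\]
The first step is Lemma~\ref{lem:koszul}, the second is Lemma~\ref{lem:yoneda}, and the third is \eqref{eq:KM} combined with \eqref{eq:mult}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:milnor}]
By Theorem~\ref{thm:mf}, we may work in $\op{MF}(w)$. Let $(X,d)$ be a matrix factorization. If $s$ equals $d$ on $X^0$ and zero on $X^1$, then $ds+sd=w$. Writing $d$ as a matrix and applying $\partial_i$ to $d^2=w$ gives $d\,\partial_i(d)+\partial_i(d)\,d=\partial_iw$. So $w$ and all $\partial_iw$ act as zero on $X$. They lie in $\m$ because $w\in\m^2$.

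Note that $n+1=\dim S+2$. Theorem~\ref{thm:general} for the $n+1$ elements $w,\partial_1w,\ldots,\partial_nw$ gives Theorem~\ref{thm:main}. For the $n$ elements $\partial_1w,\ldots,\partial_nw$, it gives Theorem~\ref{thm:milnor}.
\end{proof}

\begin{remark}
Both parts of Theorem~\ref{thm:steps} can be read off as well. Let $E\in\op{MF}(w)$ correspond to $k\in\dsing{S}$. It is nonzero, as $S$ is singular. Since $\m$ acts on $E$ as zero, $K\otimes E$ is a nonempty sum of shifts of $E$. Under the hypothesis of Theorem~\ref{thm:main}, Lemma~\ref{lem:yoneda} thus gives $\gen{K\otimes M}_0=\gen{E}_0$ for every nonzero $M$. Part i) is now Lemma~\ref{lem:koszul}, and part ii) is \eqref{eq:KM}.
\end{remark}

\section{Hypersurface singularities: the graded case}\label{sec:graded}

In this section, $k$ is a field of characteristic zero, $R=k[x_1,\ldots,x_n]$ has its standard grading, $w\neq0$ is homogeneous of degree $e\geq2$, and $S=R/(w)$. A \textbf{graded matrix factorization} is a sequence of graded free modules and degree zero maps, $d^i:X^i\to X^{i+1}$ for $i\in\Z$, with $X^{i+2}=X^i(e)$, $d^{i+2}=d^i(e)$, and $d^{i+1}d^i=w$. Morphisms and homotopies have degree zero and the same periodicity. Orlov proves in \cite[Section 3]{O2} that the homotopy category is equivalent, compatibly with twists, to $\dgrsing{S}$, the bounded derived category of graded $S$-modules modulo perfect complexes.

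\begin{theorem}\label{thm:graded}
Suppose that $S$ has an isolated singularity, and let $M\in\dgrsing{S}$ be nonzero. Then $M\oplus M(1)\oplus\cdots\oplus M(e-1)$ has generation time at most
\[
 (n+1)\bigl(n(e-2)+1\bigr)-1.
\]
\end{theorem}

\begin{proof}
Define $\gen{G}'_t$ like $\gen{G}_t$, but starting from all twists, $G(j)$. For graded matrix factorizations we have $(e)\cong[2]$, so $\gen{M}'_t=\gen{M\oplus\cdots\oplus M(e-1)}_t$. Bounded complexes of graded free modules act by $(P\otimes X)^i=\bigoplus_jP^j\otimes X^{i-j}$. With $K$ the graded Koszul resolution of $k$, we get $K\otimes M\in\gen{M}'_n$.

By Euler's formula, $w\in(\partial w)$, so $R/(\partial w)$ is finite-dimensional by the Jacobian criterion. By Theorem~\ref{thm:depth}, it is resolved by the graded Koszul complex, $P$, on the $\partial_iw$. Its Hilbert series is therefore $(1+z+\cdots+z^{e-2})^n$. Filtering by degree gives $P\in\gen{K}'_{\ell-1}$ with $\ell=n(e-2)+1$. For any $N$, the matrix $\partial_i(d)$, computed in homogeneous bases, is a null-homotopy of $\partial_iw:N(1-e)\to N$. As before, $N$ is a summand of $P\otimes N$, so $N\in\gen{K\otimes N}'_{\ell-1}$. In particular, $K\otimes M\neq0$.

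Now let $h(X)$ be the pair of graded vector spaces $(H^0(k\otimes X),H^1(k\otimes X))$. The quasi-isomorphism \eqref{eq:qis} preserves the internal grading. Its degree zero part gives \eqref{eq:rep}, with pairs of degree zero linear maps on the right. Hence $h(M)\neq0$, and both members of $h(M\oplus M[1])$ are nonzero. Any $h(N)$ is then a summand of a finite sum of twists of this pair, and Yoneda's lemma yields $K\otimes N\in\gen{K\otimes M}'_0$. We conclude that
\[
 N\in\gen{K\otimes N}'_{\ell-1}\subseteq\gen{K\otimes M}'_{\ell-1}\subseteq\gen{M}'_{(n+1)\ell-1}.\qedhere
\]
\end{proof}

\begin{remark}
In the present notation, the bound stated in \cite[Section 5]{BFK} has $2n$ in place of $n+1$. For the cone over a smooth plane cubic, that bound is $23$, while Theorem~\ref{thm:graded} gives $15$.
\end{remark}

\end{document}
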